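\documentclass[11pt,reqno,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\usepackage[hidelinks]{hyperref}
\allowdisplaybreaks

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{corollary}[thm]{Corollary}
\numberwithin{equation}{section}

\newcommand{\Sp}{\mathbb{S}}
\newcommand{\RP}{\mathbb{RP}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\HP}{\mathbb{HP}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cL}{\mathcal{L}}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title[Spectral determinants and the dimension]{Asymptotics and monotonicity in the dimension for spectral determinants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We obtain a single integral formula for the determinant of the Laplacian on spheres, on hemispheres with Dirichlet or Neumann conditions, and on real, complex and quaternionic projective spaces. For each family it yields a complete asymptotic expansion in the dimension, and monotonicity over the whole range of dimensions. This answers the questions raised by Cunha and Freitas and corrects the published asymptotics for odd-dimensional spheres. We also find the leading behaviour for all homogeneous spherical space forms.
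\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

Let $\zeta_M(s)=\sum\lambda^{-s}$, where $\lambda$ runs over the nonzero eigenvalues of the Laplacian on a compact manifold $M$, repeated according to multiplicity. This function has a meromorphic continuation which is regular at the origin and, following Ray and Singer~\cite{RS}, one sets
\[
\det(M)=e^{-\zeta_M'(0)}.
\]
For the unit sphere $\Sp^n$ this number was studied by Voros~\cite{Vo}, Vardi~\cite{Va}, Quine and Choi~\cite{QC} and Kumagai~\cite{Ku}. Dowker~\cite{D1,D2} treated spheres and hemispheres by means of Barnes zeta functions, and projective spaces were considered in~\cite{Sp,Aw}, among others. More recently, Hajli and P\'erez-Marco~\cite{HP} wrote $\log\det$ as an exponential period for each sphere and each lens space.

Our starting point is the paper of Cunha and Freitas~\cite{CF}. By solving recursions in the dimension, they express $\log\det$ for spheres, Dirichlet hemispheres and real projective spaces as finite sums involving $\zeta'(-k)$, Stirling numbers and central factorial numbers. These sums can be evaluated in very high dimensions, but their size is hidden by cancellation. The resulting numerical values lead in~\cite{CF} to three questions: whether the determinants are monotone, what their precise asymptotic behaviour is, and whether the boundary is the reason why even- and odd-dimensional hemispheres appear to have different limits. Neumann hemispheres and complex and quaternionic projective spaces are suggested there as further examples.

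Large-dimension results are known for the harmonic oscillator~\cite{Fr}, and for the Dirac and Yamabe operators on spheres~\cite{Mo}. For the Laplacian, the only one we are aware of is M{\o}ller's statement in~\cite{Mo} that $\det(\Sp^n)\sim1/n$ for odd $n$. As we shall see, a logarithmic factor is missing from it.

The aim of this paper is to answer the three questions, for all the families just mentioned. Let $\eps_n=1$ for even $n$ and $\eps_n=0$ for odd $n$, let $\gamma$ be Euler's constant, and write $\Sp^n_D$ and $\Sp^n_N$ for the hemisphere with Dirichlet and Neumann conditions. With the metrics induced from unit spheres, we prove that
\begin{equation}\label{closed}
\begin{aligned}
\det(\Sp^n)&\sim e^{\gamma+\eps_n}\frac{\log n}{n},&\qquad
\det(\RP^n)&\sim e^{\gamma+\eps_n/2}\frac{\log n}{n},\\
\det(\CP^n)&\sim e^{\gamma+1/2}\frac{\log n}{2n},&
\det(\HP^n)&\sim e^{\gamma+1/2}\frac{\log n}{4n},
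\end{aligned}
\end{equation}
and
\begin{equation}\label{half}
\det(\Sp^n_D)\sim e^{(-1)^n/2},\qquad \det(\Sp^n_N)\sim e^{\gamma+1/2}\frac{\log n}{n}.
\end{equation}
These are the leading terms of expansions to all orders, valid for every scaling of the metric (Theorems~\ref{asym} and~\ref{hemiasym}). If the first nonzero eigenvalue is scaled to one and $m_1$ is its multiplicity, the four formulae in~\eqref{closed} become the single law
\begin{equation}\label{universal}
\det(M)\sim e^{\gamma}\log m_1
\end{equation}
for compact rank one symmetric spaces of large dimension.

Monotonicity is the subject of Theorems~\ref{mono} and~\ref{hemimono}. The determinants of $\CP^n$, $\HP^n$ and $\Sp^n_N$ decrease strictly with $n$, and those of $\Sp^n$ and $\RP^n$ do so within each parity. That of $\Sp^n_D$ increases along even $n$ and decreases along odd $n$. The proofs are analytic beyond explicit thresholds. The remaining finitely many inequalities are read from numerical evaluations of exact formulae, namely those tabulated in~\cite{CF} for $n\le82$ and seven more given here. The third question has a negative answer: a boundary is neither necessary nor sufficient for the two parities to separate, and the effect disappears under a change of scale.

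All of this rests on one formula, Theorem~\ref{formula}, in which the multiplicity polynomial is integrated over an interval of length at most one where it is positive, with a small explicit remainder. The dimension may then be treated as a real variable. Contour integrals have been used for these zeta functions before. In particular, Spreafico~\cite{Sp} applied a formula of Hermite type to projective spaces, and Dowker~\cite{D3} wrote massive determinants on odd spheres as integrals of a polynomial against $\pi\cot\pi t$. Our formula is a relative of theirs, arranged so that it can be estimated uniformly in the dimension.

Section~\ref{method} develops the method for spheres and projective spaces. Section~\ref{other} deals with hemispheres and with spherical space forms, where~\eqref{universal} can fail and the decay can be doubly exponential. Appendix~\ref{appA} contains an auxiliary identity, and Appendix~\ref{appB} the low-dimensional values.

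\section{Description of the method: spheres and projective spaces}\label{method}

\subsection{Eigenvalues and multiplicities}
For real $a\ge1$ let
\[
Q_a(t)=\frac{\Gamma(a-t)}{\Gamma(a)\Gamma(1-t)} .
\]
When $a$ is an integer, $Q_a(t)=\prod_{j=1}^{a-1}(1-t/j)$ and $Q_a(a-t)=(-1)^{a-1}Q_a(t)$. The classical spectra (see~\cite{BGM,CW}) may be written in a common form: the nonzero eigenvalues are $ck(k+a)$, $k=1,2,\dots$, with multiplicities $p(-k)$, where $a$, $c$ and $p$ are as follows.
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|c|c|l|c|c|c}
M&a&c&p(t)&\eps&b&a_0\\\hline
\Sp^n&n-1&1&(1-2t/a)\,Q_a(t)&\eps_n&1&80\\
\RP^n&(n-1)/2&4&(1-2t/a)\,Q_{2a}(2t)&\eps_n&1/2&40\\
\CP^n&n&4&(1-2t/a)\,Q_a(t)^2&1&1&4\\
\HP^n&2n+1&4&(1-2t/a)\,Q_a(t)Q_{a-1}(t)/(1-t)&1&1&7\\
X^n&n-1&1&Q_a(t)&1-\eps_n&1&80
\end{array}
\]
The last three columns define parameters used below. The row $X^n$ is not a manifold. Its multiplicities are those of $\Sp^n_N$ minus those of $\Sp^n_D$, and we attach a zeta function and a determinant to it in the same way. Rescaling a metric changes only $c$.

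We assume that $a\ge2b$. In each row $p$ is then a real polynomial with
\begin{equation}\label{sym}
p(0)=1,\qquad p(b)=0,\qquad p>0\text{ on }[0,b),\qquad p(a-t)=(-1)^\eps p(t).
\end{equation}
If $\eps=0$, then in addition $a$ is an integer and $p$ vanishes at $1,\dots,a-1$.

\subsection{An integral formula for the determinant}
Put
\[
w(t)=ct(a-t),\qquad K(t)=\frac1{1-e^{-2\pi it}}=\frac12-\frac i2\cot\pi t,
\]
and $\log w=\log c+\log t+\log(a-t)$, with principal branches. We use the real-linear functionals
\begin{gather*}
V[F]=2\re\int_b^{b+i\infty}F(t)K(t)\,dt,\qquad B[F]=\int_0^bF(t)\,dt+V[F],\\
A[F]=-\int_0^b\Big(\pi\cot(\pi t)F(t)-\frac{F(0)}t\Big)dt-F(0)\log b+V[-i\pi F].
\end{gather*}
They will only be applied to functions vanishing at $b$, so the pole of $K$ at $t=1$ is harmless.

\begin{thm}\label{formula}
For each row of the table with $a\ge2b$, and every $c>0$, we have $\zeta_M(0)=-1+\eps B[p]$ and
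\begin{equation}\label{main}
\log\det(M)=-\log(ca)+A[p]+\eps B[p\log w].
\end{equation}
\end{thm}

\begin{proof}
Let $f(k)=p(-k)c^{-s}k^{-s}(k+a)^{-s}$ for $k\notin(-\infty,0]$. For large $\re s$, the Abel--Plana formula gives
\begin{equation}\label{plana}
\zeta_M(s)=\int_{1/2}^\infty f(k)\,dk+\sum_\pm\int_{1/2}^{1/2\pm i\infty}\frac{f(k)\,dk}{e^{\mp2\pi ik}-1}.
\end{equation}
We continue each term to the interval $-1/2<s<0$.

We claim that the first integral continues to
\begin{equation}\label{first}
-\int_0^{1/2}f(k)\,dk-\frac1{2\cos\pi s}\int_0^ap\,w^{-s}\,dt.
\end{equation}
By linearity it is enough to consider $p(-k)=(2k+a)(k(k+a))^j$ and $p(-k)=(k(k+a))^j$. In the first case $f$ has the primitive $c^{-s}(k(k+a))^{j+1-s}/(j+1-s)$, and the last integral in~\eqref{first} vanishes by symmetry. In the second case put $u=j+1-s$. For $0<u<1/2$,
\[
\int_0^\infty(k(k+a))^{u-1}dk=a^{2u-1}\frac{\Gamma(u)\Gamma(1-2u)}{\Gamma(1-u)}
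=\frac1{2\cos\pi u}\int_0^a(t(a-t))^{u-1}dt .
\]
Since $\cos\pi u=(-1)^{j+1}\cos\pi s$ and $p(t)=(-t(a-t))^j$, the claim follows by continuation to $\re u>0$.

The other two integrals in~\eqref{plana} are entire in $s$, and are complex conjugates for real $s$. In the lower one put $k=-t$. It becomes the integral of $f(-t)K(t)$ from $-1/2$ to $-1/2+i\infty$, and $f(-t)=e^{i\pi s}p\,w^{-s}$ in the upper half-plane. For $s<0$ the singularity at $t=0$ is integrable, so we may replace the path by $[-1/2,b]$ followed by $[b,b+i\infty)$. As $\re K=1/2$ on the real axis, twice the real part of the integral over $[-1/2,0]$ cancels the first term of~\eqref{first}. Hence
\[
\zeta_M(s)=\cos(\pi s)B[pw^{-s}]-\frac1{2\cos\pi s}\int_0^apw^{-s}dt+\frac{\sin\pi s}{\pi}R(s),
\]
where
\[
R(s)=\int_0^b\pi\cot(\pi t)\,pw^{-s}dt+V[i\pi pw^{-s}].
\]

If $\eps=1$, the integral over $[0,a]$ vanishes. If $\eps=0$, note that $B[pw^{-s}]$ is twice the real part of $\int pw^{-s}K\,dt$ along the path from $0$ through $b$ to $b+i\infty$. The zeros of $p$ allow us to replace $b$ by $a/2$ in this path. On the line $\re t=a/2$ the functions $p$, $w$ and $K$ are real while $dt$ is imaginary, and so $B[pw^{-s}]=\int_0^{a/2}pw^{-s}dt=\frac12\int_0^apw^{-s}dt$. In both cases,
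\[
\zeta_M(s)=\Big(\cos\pi s-\frac{1-\eps}{\cos\pi s}\Big)B[pw^{-s}]+\frac{\sin\pi s}\pi R(s).
\]
Separating $\int_0^b(cat)^{-s}dt/t=-(cab)^{-s}/s$ from $R$, we find $R(s)=-1/s+\log(ca)-A[p]+O(s)$. The theorem follows on expanding at $s=0$.
\end{proof}

As an example, $\Sp^3$ has $a=2$, $p=(1-t)^2$ and $A[p]=\log(2\pi)+2\pi\int_0^\infty y^2(e^{2\pi y}-1)^{-1}dy$. This gives the known value $\det(\Sp^3)=\pi e^{\zeta(3)/(2\pi^2)}$.

The right-hand side of~\eqref{main} makes sense for real $a\ge a_0$. The next lemma shows that its vertical parts are then small.

\begin{lemma}\label{vertical}
Let $a\ge a_0$ be real. Then $|V[pF]|\le W\sup_{y>0}e^{-y}|F(b+iy)|$, where $W$ equals
\[
\frac{0.17}{a-1}\ \ (\Sp^n,X^n),\qquad\frac{0.56}{2a-1}\ \ (\RP^n),\qquad
\frac{0.09}{(a-1)^2}\ \ (\CP^n),\qquad\frac{0.17}{(a-1)(a-2)}\ \ (\HP^n).
\]
Let $c$ be as in the table and $\mu=(\log^2(ca)+\pi^2)^{1/2}$. For $t=b+iy$, $y\ge0$,
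\[
|t|\le e^{y/2},\qquad|\log w|\le\mu e^{y/2},\qquad|\log w-i\pi|\le\mu e^{y/2}.
\]
Moreover $\mu>4$ and $\mu W<0.043$, with $\mu W<0.012$ for $\Sp^n$ and $X^n$.
\end{lemma}

\begin{proof}
From $1+y^2\le e^y$ and $a\ge4$ we get $|t|\le e^{y/2}$ and $|1-2t/a|\le e^{y/4}$. Since $|\Gamma(x+iy)|\le\Gamma(x)$ for $x>0$ and $|\Gamma(iy)|^2=\pi/(y\sinh\pi y)$,
\[
|Q_a(1+iy)|\le\frac1{a-1}\Big(\frac{y\sinh\pi y}\pi\Big)^{1/2}\le\frac{\sinh\pi y}{\pi(a-1)},\qquad
|Q_{2a}(1+2iy)|\le\frac{2y\cosh\pi y}{2a-1}.
\]
Now $2|K|$ equals $e^{-\pi y}/\sinh\pi y$ if $b=1$, and $e^{-\pi y}/\cosh\pi y$ if $b=1/2$. In the four cases, $2|pK|e^y$ is therefore at most $e^{-(\pi-5/4)y}$ times
\[
\frac1{\pi(a-1)},\qquad\frac{2y}{2a-1},\qquad\frac y{\pi(a-1)^2},\qquad\frac1{\pi(a-1)(a-2)},
\]
and integration gives $W$.

Next, $0\le\arg w<\pi/2$ and $1\le|w|\le ca(1+y^2)$. So $|\log w|$ and $|\log w-i\pi|$ are at most $\mu+y\le\mu e^{y/2}$, where $\mu>4$ because $ca\ge16$. Finally, $\mu'/\mu<1/a$ and $W'/W<-1/a$, so $\mu W$ decreases with $a$. At $a=a_0$ the four values of $\mu$ are less than $5.4$, $6$, $4.2$ and $4.6$.
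\end{proof}

\subsection{Asymptotic behaviour}
Let $\lambda_1=c(a+1)$ be the first nonzero eigenvalue, $m_1$ its multiplicity, and $L=\log m_1$. For $\Sp^n$, $\RP^n$, $\CP^n$ and $\HP^n$ we have $m_1=n+1$, $n(n+3)/2$, $n(n+2)$ and $n(2n+3)$. Define
\[
g(t)=\frac1{\Gamma(1-t)}\ \text{ for }\Sp^n,\qquad
g(t)=\frac{\Gamma(\delta)\,\delta^{-t}}{\Gamma(1-t)\Gamma(\delta-t)}\ \text{ for }\RP^n,\ \CP^n,\ \HP^n,
\]
with $\delta=\frac12,1,2$ respectively. For $X^n$ we use the same $L$ and $g$ as for $\Sp^n$. Let $g_j$ and $h_j$ be the Taylor coefficients at $0$ of $g$ and of $h(t)=\pi t\cot(\pi t)g(t)$. With $\psi=\Gamma'/\Gamma$, set
\[
\mathcal A_J=\log\frac{e^\gamma L}{\lambda_1}-\sum_{j=1}^J\frac{(j-1)!\,h_j}{L^j},\qquad
\mathcal B_J=\sum_{j=0}^{J-1}\frac{j!\,g_j}{L^{j+1}}\Big(\log\frac{\lambda_1}L+\psi(j+1)\Big),
\]
and $\mathcal E_J=(|\log\lambda_1|+\log L)L^{-J-1}$.

\begin{thm}\label{asym}
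For each row of the table and each $J\ge1$,
\[
\log\det(M)=\mathcal A_J+\eps\,\mathcal B_J+O(\mathcal E_J)\qquad(n\to\infty),
\]
uniformly in $c>0$. In particular, if $\log\lambda_1=O(\log n)$, then for spheres and projective spaces
\begin{equation}\label{lead}
\det(M)=e^\gamma\,\frac{\log m_1}{\lambda_1}\exp\Big(\eps\frac{\log\lambda_1}{\log m_1}\Big)\Big(1+O\Big(\frac{\log\log n}{\log n}\Big)\Big),
\end{equation}
and so \eqref{closed} and \eqref{universal} hold.
\end{thm}

\begin{proof}
Since $\psi(x)=\log x+O(1/x)$, we have $\Gamma(a-t)/\Gamma(a)=a^{-t}(1+O(t/a))$ on $[0,1]$. Using the duplication formula in the case of $\RP^n$, it follows that
\[
p(t)=e^{-Lt}g(t)\big(1+O(t/n)\big),\qquad0\le t\le b.
\]
Both $g$ and $h$ are smooth on $[0,b]$, and $W=O(1/n)$. By Lemma~\ref{vertical},
\begin{align*}
A[p]&=\int_0^b\frac{1-e^{-Lt}}t\,dt-\log b-\int_0^be^{-Lt}\,\frac{h(t)-1}t\,dt+O(1/n),\\
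B[p]&=\int_0^be^{-Lt}g(t)\,dt+O(1/n),\\
B\big[p\log(t(1-t/a))\big]&=\int_0^be^{-Lt}g(t)\log t\,dt+O(1/n).
\end{align*}
The first integral is $\log(Lb)+\gamma+O(e^{-Lb})$. In the others we apply Taylor's theorem to $g$ and $h$, together with
\[
\int_0^\infty e^{-Lt}t^jdt=\frac{j!}{L^{j+1}},\qquad\int_0^\infty e^{-Lt}t^j\log t\,dt=\frac{j!}{L^{j+1}}\big(\psi(j+1)-\log L\big).
\]
The errors are $O(L^{-J-1})$, with an extra factor $\log L$ in the last integral. It remains to insert these expansions in~\eqref{main}, noting that $\log w=\log(ca)+\log(t(1-t/a))$ and $\log(ca)=\log\lambda_1+O(1/n)$.

The case $J=1$ gives~\eqref{lead}. For~\eqref{closed} take $\lambda_1=n$, $2(n+1)$, $4(n+1)$ and $8(n+1)$, and for~\eqref{universal} take $\lambda_1=1$.
\end{proof}

\subsection{Monotonicity}
Here $c$ is as in the table. For real $a\ge a_0$ and either value $\eps\in\{0,1\}$, let $\cL_\eps(a)$ denote the right-hand side of~\eqref{main}. We have $\partial_aQ_a=-t\sigma_aQ_a$, where
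\[
\sigma_a(t)=\frac{\psi(a)-\psi(a-t)}t=\sum_{j\ge0}\frac1{(a+j)(a+j-t)}.
\]
Comparison with telescoping series gives $|\sigma_a|\le1/(a-1)$ for $\re t\le1$, and $\sigma_a\ge1/a$ on $[0,1]$.

Define $\tau$ by $a\,\partial_ap=-t\tau p$. For $X^n$ we have $\tau=a\sigma_a$. For $\Sp^n$, $\RP^n$, $\CP^n$ and $\HP^n$, the function $\tau+2/(a-2t)$ equals
\[
a\sigma_a(t),\qquad4a\sigma_{2a}(2t),\qquad2a\sigma_a(t),\qquad a\sigma_a(t)+a\sigma_{a-1}(t),
\]
respectively. For $a\ge a_0$ the bounds on $\sigma_a$ give, in all rows,
\begin{equation}\label{tau}
0\le\tau\le2.3\ \text{ on }[0,b],\qquad|\tau|\le11/3\ \text{ on }\re t=b.
\end{equation}
For $\Sp^n$ and $X^n$ they give the better estimates
\begin{equation}\label{tau2}
0.97\le\tau\le1+\frac1{a-1}\ \text{ on }[0,1],\qquad|\tau|\le1.04\ \text{ on }\re t=1.
\end{equation}

\begin{proposition}\label{deriv}
For $a\ge a_0$ and $\eps\in\{0,1\}$ we have $\cL_\eps'(a)<0$. For $\Sp^n$ and $X^n$ we have $\cL_\eps'(a)\le-1/(2a)$.
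\end{proposition}

\begin{proof}
The bounds above justify differentiation under the integral sign, which gives $a\cL_\eps'(a)=-1+I_1+I_2$ with
\begin{align*}
I_1&=\int_0^bp\Big(\frac{\eps a}{a-t}+\tau\,\pi t\cot\pi t-\eps\tau\,t\log w\Big)dt,\\
I_2&=V\Big[p\Big(\frac{\eps a}{a-t}-t\tau(\eps\log w-i\pi)\Big)\Big].
\end{align*}
By Lemma~\ref{vertical} and~\eqref{tau}, $|I_2|\le(\frac43+\frac{11}3\mu)W\le4\mu W$. This is less than $0.18$, and less than $0.05$ for $\Sp^n$ and $X^n$.

On $[0,b]$ the function $pa/(a-t)$ decreases with $a$, because $\tau\ge0$. To bound it at $a=a_0$ we use $1-2t/a\le(1-t/a)^2$ and $(1-t/a)Q_a=Q_{a+1}$. It is at most
\[
Q_{79}(t)\ \ (\Sp^n,X^n),\qquad Q_{80}(2t)\ \ (\RP^n),\qquad Q_4Q_5\ \ (\CP^n),\qquad\frac{Q_8Q_6}{1-t}\ \ (\HP^n).
\]
Applying $1-x\le e^{-x}$ to each linear factor, we obtain $0\le p\le pa/(a-t)\le e^{-\ell t}$. Here $\ell=3.8$ works in all rows, and $\ell=4.9$ works for $\Sp^n$ and $X^n$.

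The function $\pi t\cot\pi t$ is at most $1$ on $(0,\frac12]$ and is negative on $(\frac12,1)$. Also $w\ge12t$, so the positive part of $-t\log w$ has integral at most $1/576$. Hence
\[
I_1\le\frac1{3.8}+2.3\Big(\frac{1-e^{-1.9}}{3.8}+\frac1{576}\Big)<0.79 .
\]
For $\Sp^n$ and $X^n$ we get instead $I_1\le\frac1{4.9}+1.04\big(\frac1{4.9}+\frac1{576}\big)<0.42$. Both assertions follow.
\end{proof}

\begin{thm}\label{mono}
For every $n\ge1$,
\begin{align*}
\det(\Sp^{n+2})&<\det(\Sp^n),&\det(\RP^{n+2})&<\det(\RP^n),\\
\det(\CP^{n+1})&<\det(\CP^n),&\det(\HP^{n+1})&<\det(\HP^n).
\end{align*}
\end{thm}

\begin{proof}
The two sides of each inequality have the same $\eps$. Theorem~\ref{formula} and Proposition~\ref{deriv} thus give the first two for $n\ge81$, the third for $n\ge4$ and the fourth for $n\ge3$. The remaining cases are in Appendix~\ref{appB}.
\end{proof}

The step $2$ cannot be replaced by $1$. By~\eqref{closed}, the quotient $\det(\Sp^{2m})/\det(\Sp^{2m-1})$ tends to $e$, and the corresponding quotient for real projective spaces tends to $e^{1/2}$.

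\subsection{A discrepancy with the literature}
It is stated in~\cite{Mo} that $\zeta'_{\Sp^n}(0)=\log n+o(1)$ for odd $n$. It is deduced there that the determinants of odd spheres of unit volume converge to $1/(2\pi e)$. Theorem~\ref{asym} gives instead
\[
\zeta'_{\Sp^n}(0)=\log n-\log\log n-\gamma+o(1)\qquad(n\text{ odd}).
\]
For spheres of unit volume, Stirling's formula gives $\lambda_1\to2\pi e$. By~\eqref{lead} their determinants are asymptotic to $e^\gamma\log n/(2\pi e)$ in both parities, and so tend to infinity.

The difference arises in the treatment of the Barnes zeta function with parameter $0$ (Section~3 of the arXiv version of~\cite{Mo}). The horizontal parts of a Hankel contour are discarded there by dominated convergence. However, the integrand contains the factor $(n-1)e^z(1-e^z)^{-n}$, which remains of order one near $\re z=-\log n$. The table in~\cite{CF} is consistent with our result: $n\det(\Sp^n)$ is about $8.5$, $9.9$ and $10.8$ for $n=9$, $49$ and $99$. This issue does not concern the results of~\cite{Mo} on the Dirac and Yamabe operators.

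\section{Application to further examples}\label{other}

\subsection{Hemispheres}
The eigenvalue $k(k+n-1)$ has multiplicity $\binom{k+n-1}k$ on $\Sp^n_N$ and $\binom{k+n-2}{k-1}$ on $\Sp^n_D$. The sum and difference of these numbers are the multiplicities of $\Sp^n$ and $X^n$. Therefore
\begin{equation}\label{ND}
\det(\Sp^n_N)^2=\det(\Sp^n)\det(X^n),\qquad\det(\Sp^n_D)^2=\det(\Sp^n)/\det(X^n).
\end{equation}

\begin{thm}\label{hemiasym}
Consider hemispheres of any radius, and let $\mathcal A_J$, $\mathcal B_J$ and $\mathcal E_J$ be those of the sphere of that radius. Then
\[
\log\det(\Sp^n_N)=\mathcal A_J+\tfrac12\mathcal B_J+O(\mathcal E_J),\qquad
\log\det(\Sp^n_D)=\tfrac12(-1)^n\mathcal B_J+O(\mathcal E_J).
\]
In particular, for radius one \eqref{half} holds, and
\[
(-1)^n\log\det(\Sp^n_D)=\frac12-\frac{\log\log n+2\gamma}{2\log n}+O\Big(\frac{\log\log n}{\log^2n}\Big).
\]
\end{thm}

\begin{proof}
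Apply Theorem~\ref{asym} to both factors in~\eqref{ND}. Their values of $\eps$ are $\eps_n$ and $1-\eps_n$. For the last formula take $J=2$ and note that $g_1=-\gamma$.
\end{proof}

We return to radius one. Monotonicity is more delicate in the Dirichlet case, because the term $-\log(ca)$, which dominated in Proposition~\ref{deriv}, cancels. For real $a\ge80$ define
\[
\alpha(a)=\frac1aA[tQ_a],\qquad\beta_\eta(a)=B\big[(1-2\eta t/a)\,Q_a\log w\big],\quad\eta\in\{0,1\}.
\]
With $a=n-1$, formulae~\eqref{main} and~\eqref{ND} give
\begin{equation}\label{Dir}
2(-1)^n\log\det(\Sp^n_D)=\beta_{\eps_n}(a)-2(-1)^n\alpha(a).
\end{equation}

\begin{lemma}\label{ab}
For $a\ge80$ and $\eta\in\{0,1\}$,
\[
\text{(i) }\ \beta_\eta'(a)\ge\frac2{a^2},\qquad\text{(ii) }\ |\alpha'(a)|\le\frac1{2a^2},\qquad\text{(iii) }\ |\beta_1(a)-\beta_0(a)|\le\frac2{3a}.
\]
\end{lemma}

\begin{proof}
The inequality $\psi(x)<\log x$ and the convexity of $\log\Gamma$ give
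\begin{equation}\label{gautschi}
a^{-t}\le\frac{\Gamma(a-t)}{\Gamma(a)}\le(a-1)^{-t},\qquad0\le t\le1.
\end{equation}

(i) The function $p=(1-2\eta t/a)Q_a$ is that of $\Sp^n$ or of $X^n$, and
\[
a\beta_\eta'=\int_0^1pF\,dt+V[pF],\qquad F=1+\frac t{a-t}-t\tau\log(t(a-t)).
\]
The contributions of the terms $1$ and $-t\tau\log(a-t)$ almost cancel, and an integration by parts makes this explicit. Since $p(1)=0$ and $-p'/p\ge\psi(a-t)-\psi(1-t)$,
\[
\int_0^1p\,dt=-\int_0^1tp'\,dt\ge\int_0^1tp\,\big(\psi(a-t)-\psi(1-t)\big)dt.
\]
We now use $\psi(x)+1/x\ge\log x$ and $-\psi(1-t)\ge\gamma+\pi^2t/6$, together with~\eqref{tau2}, to obtain
\[
\int_0^1pF\,dt\ge\int_0^1tp\,\Big(\gamma+\frac{\pi^2}6t+0.97\log\frac1t-\frac{\log a}{a-1}\Big)dt\ge1.9\int_0^1tp\,dt.
\]
In the last step we used $\pi^2t/6+0.97\log(1/t)>1.4$ and $\log a/(a-1)<0.06$.

Let $\Lambda=\log(\pi a)>5.5$. On $[0,\frac12]$ convexity gives $\Gamma(1-t)\le\pi^t$, so that $p\ge\frac{79}{80}e^{-\Lambda t}$ by~\eqref{gautschi}. Also
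\[
\int_0^{1/2}te^{-\Lambda t}dt\ge\frac{1-3.75e^{-2.75}}{\Lambda^2}>\frac{0.76}{\Lambda^2}.
\]
The function $\Lambda^3/a$ is decreasing and less than $2.2$ for $a\ge80$. Hence
\[
\int_0^1pF\,dt\ge\frac{1.4}{\Lambda^2}\ge0.63\,\frac\Lambda a .
\]
On the other hand $\mu\le\Lambda$ for $a\ge80$, so Lemma~\ref{vertical} gives $|V[pF]|\le(1.02+1.04\Lambda)W\le0.22\,\Lambda/a$. Thus $a\beta_\eta'\ge0.41\,\Lambda/a>2/a$.

(ii) We have $a^2\alpha'=-A[tQ_a(1+t\tau)]$, with $\tau=a\sigma_a$. By the reflection formula and~\eqref{gautschi},
\[
|\pi t\cot\pi t|\,Q_a(t)=|\cos\pi t|\,\Gamma(1+t)\frac{\Gamma(a-t)}{\Gamma(a)}\le(a-1)^{-t}\qquad\text{on }(0,1).
\]
Therefore $a^2|\alpha'|\le2.04/\log79+2.04\,\pi W<1/2$.

(iii) We have $\beta_0-\beta_1=\frac2aB[tQ_a\log w]$. On $[0,1]$ we know that $Q_a\le(a-1)^{-t}$ and $t|\log w|\le t\log a+1/e$. Hence
\[
|B[tQ_a\log w]|\le\frac{\log a}{\log^2(a-1)}+\frac1{e\log(a-1)}+\mu W<0.23+0.085+0.012<\frac13.\qedhere
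\]
\end{proof}

\begin{thm}\label{hemimono}
For every $n\ge1$,
\[
\det(\Sp^{n+1}_N)<\det(\Sp^n_N)\qquad\text{and}\qquad(-1)^n\big(\det(\Sp^{n+2}_D)-\det(\Sp^n_D)\big)>0.
\]
Consequently $e^{-1/2}<\det(\Sp^n_D)<e^{1/2}$ for all $n\ge2$, and both constants are optimal.
\end{thm}

\begin{proof}
For $n\le80$ see Appendix~\ref{appB}. Let $a=n-1\ge80$. With the parity fixed, the right-hand side of~\eqref{Dir} has derivative at least $1/a^2$, by parts (i) and (ii) of Lemma~\ref{ab}. This settles the Dirichlet case.

For the Neumann case put $N_\eta=\frac12(\cL^{\Sp}_\eta+\cL^X_{1-\eta})$, where the superscript indicates the row. Then $\log\det(\Sp^n_N)=N_{\eps_n}(a)$ and $N_1-N_0=\frac12(\beta_1-\beta_0)$. By Proposition~\ref{deriv} and Lemma~\ref{ab}(iii),
\[
N_{1-\eta}(a+1)\le N_{1-\eta}(a)-\frac1{2(a+1)}\le N_\eta(a)+\frac1{3a}-\frac1{2(a+1)}<N_\eta(a).
\]

The last assertion follows from monotonicity, from~\eqref{half}, and from the values $\det(\Sp^2_D)=0.713\ldots$ and $\det(\Sp^3_D)=1.328\ldots$ given in~\cite{CF}.
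\end{proof}

\subsection{The role of the boundary}
Theorems~\ref{asym} and~\ref{hemiasym} answer the third question of~\cite{CF}.

\begin{corollary}
\begin{enumerate}
\item[(i)] On the Neumann hemisphere, which has a boundary, the expansion of $\log\det$ is the same for both parities to all orders in $1/\log n$.
\item[(ii)] On the closed manifold $\RP^n$, the determinant of the Laplacian acting on the nontrivial flat real line bundle tends to $e^{1/2}$ along even $n$ and to $1$ along odd $n$.
\item[(iii)] For fixed real $\rho$, the Dirichlet determinant of the hemisphere of radius $n^\rho$ is asymptotic to $\exp\big((-1)^n(\frac12-\rho)\big)$. For radius $\sqrt n$ it tends to $1$.
\end{enumerate}
\end{corollary}

\begin{proof}
Part (i) is contained in Theorem~\ref{hemiasym}, and so is (iii), with $\lambda_1=n^{1-2\rho}$. The sections in (ii) are the odd functions on $\Sp^n$. The determinant is thus $\det(\Sp^n)/\det(\RP^n)$, and~\eqref{closed} applies.
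\end{proof}

The parities separate because of the term $\eps B[p]\log(ca)$ in~\eqref{main}. The factor $\eps B[p]=\zeta_M(0)+1$ tends to zero only like $\eps/L$, and for the standard metrics it multiplies a logarithm comparable with $L$. This happens for spheres too. There it is masked by the factor $e^\gamma L/\lambda_1$, which comes from $p(0)=1$, that is, from the omitted zero eigenvalue.

\subsection{Spherical space forms}
Let $n\ge3$ be odd, and let $G\subset O(n+1)$ be a finite group acting freely on $\Sp^n$. By a theorem of Wolf~\cite[Section~2.7]{Wo}, the homogeneous quotients are, up to isometry, those in which $G$ is a group of unit complex numbers or unit quaternions acting by scalar multiplication. Such a group acts whenever $n+1$ is a multiple of $2$ or of $4$, respectively. We may therefore fix it and let $n$ grow.

\begin{thm}
Uniformly over all spherical space forms of odd dimension $n$,
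\[
\det(\Sp^n/G)\le(e^\gamma+o(1))\frac{\log n}n .
\]
Now let $G\ne\{1\}$ be a fixed group of unit scalars. Let $\theta$ be the least value of $\arccos(\re T)$ over $T\in G\setminus\{1\}$, and $\nu$ the number of elements attaining it.
\begin{enumerate}
\item[(i)] If $\theta>\pi/2$, then $\det(\Sp^n/G)\sim e^\gamma\log n/n$.
\item[(ii)] If $\theta=\pi/2$, then $\det(\Sp^n/G)\sim2^{-\nu/|G|}e^\gamma\log n/n$.
\item[(iii)] If $\theta<\pi/2$, then
\[
\log\det(\Sp^n/G)\sim-\frac\nu{|G|}\sqrt{\frac{2\pi}n}\,\frac{(\sin\theta)^{2-n}}{\cos\theta\,|\log\cos\theta|}.
\]
\end{enumerate}
\end{thm}

\begin{proof}
Let $\chi_k(T)$ be the trace of $T$ on spherical harmonics of degree $k$. By Molien's formula (see~\cite{Ik}),
\[
\sum_{k\ge0}\chi_k(T)q^k=\frac{1-q^2}{\det(1-qT)}.
\]
Put $a=n-1$, $Z_T(s)=\sum_{k\ge1}\chi_k(T)(k(k+a))^{-s}$ and $D(T)=-Z_T'(0)$. Then $\log\det(\Sp^n/G)$ is the average of $D$ over $G$, and $D(1)=\log\det(\Sp^n)$.

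If $T\ne1$, then $1$ is not an eigenvalue of $T$, and Lemma~\ref{split} applies with $P=0$. The function $Y$ of that lemma is
\[
Y(s)=\frac1{\Gamma(s)}\int_0^\infty x^{s-1}(\Phi(x)-1)\,dx-a^{-s},\qquad
\Phi(x)=\frac{(1-q^2)(1+q^a)}{\det(1-qT)},\quad q=e^{-x}.
\]
Since $\Phi(0)=0$ and $1/\Gamma(s)=s+\gamma s^2+O(s^3)$, we obtain
\begin{equation}\label{DT}
D(T)=\gamma-\log a-\int_0^\infty\big(\Phi(x)-\mathbf 1_{x>1}\big)\frac{dx}x .
\end{equation}
As $0<\det(1-qT)\le(1+q)^{n+1}$, this shows that $D(T)\le D(-1)$.

Suppose now that $T$ is a scalar with $\re T=\cos\phi$, so that $\det(1-qT)=(1-2q\cos\phi+q^2)^{(n+1)/2}$.

Assume first that $\phi\ge\pi/2$, and put $x=u\log n$. Let $u_0=1$ if $\phi>\pi/2$, and $u_0=1/2$ if $\phi=\pi/2$. Then $\Phi\to\mathbf 1_{u>u_0}$ for $u\ne u_0$, and $0\le\Phi\le2$. For $u\le1/4$ we have $\Phi\le4u\log n\,(1+n^{-1/2})^{-n/2}\le Cu$, and for $u\ge2$ we have $|\Phi-1|\le Cn^{1-u}\le Ce^{1-u}$. Dominated convergence gives $\int_0^\infty(\Phi-\mathbf 1_{u>1})\,du/u\to-\log u_0$, that is,
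\[
D(T)=\log\big(e^\gamma u_0\log n/n\big)+o(1).
\]
Together with~\eqref{closed}, this proves (i), (ii) and the uniform upper bound.

Assume next that $\phi<\pi/2$, and fix $q_0\in(0,\cos\phi)$ with $1-q_0>\sin\phi$. For $q\le q_0$ we have $|\Phi-1|\le Cnq(1-q_0)^{-n}$. The integral in~\eqref{DT} is therefore
\[
\int_{q_0}^1\frac{(1-q^2)(1+q^a)}{q\,|\log q|}\big(\sin^2\phi+(q-\cos\phi)^2\big)^{-(n+1)/2}dq+O\big(n(1-q_0)^{-n}\big).
\]
By Laplace's method at $q=\cos\phi$, this is asymptotic to $\sqrt{2\pi/n}\,(\sin\phi)^{2-n}/(\cos\phi\,|\log\cos\phi|)$. The elements with $\phi=\theta$ dominate the average, which proves (iii).
\end{proof}

In particular, the determinant of the homogeneous lens space $\Sp^n/\mathbb Z_m$ is of order $\log n/n$ for $m\le4$, and decays doubly exponentially for every $m\ge5$.

\appendix
\section{Factorised eigenvalues and the multiplicative anomaly}\label{appA}

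The following identity is known; compare~\cite{D1,D3}. We include the short proof for completeness.

\begin{lemma}\label{split}
Let $a>0$. Let $(d_k)$ be a finite linear combination of sequences $k^j\omega^k$, with $j\ge0$ an integer and $\omega$ a root of unity, and let $P(k)$ be the part with $\omega=1$. Put
\[
Z(s)=\sum_{k\ge1}d_k(k(k+a))^{-s},\qquad Y(s)=\sum_{k\ge1}d_k\big(k^{-s}+(k+a)^{-s}\big).
\]
Then $Z(0)=Y(0)/2$ and $Z'(0)=Y'(0)-r/4$, where $r$ is the coefficient of $1/k$ in the expansion of $P(k)\log^2(1+a/k)$ at infinity.
\end{lemma}

\begin{proof}
We have $Y(2s)-2Z(s)=\sum d_kk^{-2s}\big(1-(1+a/k)^{-s}\big)^2$. For $k>2a$ the last factor is $s^2$ times a power series in $1/k$. This series is holomorphic in $s$ and equals $\log^2(1+a/k)$ at $s=0$. The function $\sum\omega^kk^{-z}$ is entire for $\omega\ne1$, while for $\omega=1$ its only pole is at $z=1$, with residue $1$. Expanding far enough for the remainder to be summable, we get $Y(2s)-2Z(s)=rs/2+O(s^2)$.
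\end{proof}

For $\CP^n$ and $\HP^n$, $n\ge1$, write $P(k)=p(-k)=\sum P_jk^j$. Here $a$ is an integer, $p(a-t)=-p(t)$, and $p$ vanishes at $1,\dots,a-1$. Shifting the index in the second half of $Y$ thus gives $Y(s)=2\sum_{j\text{ odd}}P_j\zeta(s-j)-a^{-s}$, with $\zeta$ the Riemann zeta function. Since $\zeta_M=4^{-s}Z$, it follows that
\begin{equation}\label{finite}
\log\det(M)=\Sigma+\frac r4-\log a+\zeta_M(0)\log4,
\end{equation}
where
\[
\Sigma=-2\sum_{j\text{ odd}}P_j\zeta'(-j),\qquad\zeta_M(0)=\sum_{j\text{ odd}}P_j\zeta(-j)-\frac12 .
\]

\section{Values in low dimensions}\label{appB}

Formula~\eqref{finite} gives the following values, rounded to four decimal places. They complete the proof of Theorem~\ref{mono} for complex and quaternionic projective spaces.
\[
\renewcommand{\arraystretch}{1.2}
\begin{array}{c|rrrr|rrr}
&\CP^1&\CP^2&\CP^3&\CP^4&\HP^1&\HP^2&\HP^3\\\hline
\Sigma&0.6617&0.9818&1.1738&1.3080&0.7132&1.0620&1.2549\\
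r/4&0.5000&0.6667&0.7125&0.7295&0.9375&0.9064&0.8888\\
\zeta_M(0)&-0.6667&-0.7417&-0.7757&-0.7960&-0.6778&-0.7501&-0.7829\\\hline
\log\det&0.2375&-0.0729&-0.2876&-0.4524&-0.3875&-0.6809&-0.8874
\end{array}
\]

The other inequalities of Theorems~\ref{mono} and~\ref{hemimono} with $n\le80$ involve dimensions at most $82$. For these we use the table in~\cite[Appendix~B]{CF}, which evaluates the exact formulae of that paper for $\det(\Sp^n)$, $\det(\Sp^n_D)$ and $\det(\RP^n)$ to at least six significant digits. The Neumann values are the quotients $\det(\Sp^n)/\det(\Sp^n_D)$. Each of the required inequalities holds there with a margin greater than $10^{-3}$. The smallest margin is
\[
\det(\Sp^{79}_D)-\det(\Sp^{81}_D)\approx0.826787-0.825770 .
\]

\end{document}
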